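# The Arbitrarily Varying Bosonic Channel with Non-Gaussian Light

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much classical information can be sent, without shared randomness, over a phase-insensitive bosonic Gaussian channel whose second input port is held by a jammer. Both parties are limited only in total photon number, and both may use states that are entangled across the block.

There are three results. First, we let the gains and the noise level follow a fixed, known sequence, and we give a single-letter formula for the deterministic code capacity, valid at every jamming budget but one. The capacity can lie strictly between zero and the random code capacity.

Second, we show that Gaussian codewords, which are optimal without a jammer, can be useless against one. Suppose that the transmitter has $\Omega$ photons per mode and that its gain is $G>1$ times the jammer's. The best Gaussian codes withstand up to $G\Omega+(G-1)/2$ jamming photons per mode. Coherent states interspersed with a few number states withstand up to $G\Omega+G-1$, at the full random code capacity, and no code withstands more.

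Third, we find the capacity in the presence of colored Gaussian noise.

## I. Introduction

Phase-insensitive bosonic Gaussian channels model loss, amplification and thermal noise in optical links. Their classical capacity was found by Giovannetti *et al.* [1], and it is achieved by coherent states. When the interference comes from an adversary, the appropriate model is the arbitrarily varying channel (AVC) of Blackwell *et al.* [2].

For an AVC, one distinguishes the random code capacity, which assumes shared randomness hidden from the jammer, from the deterministic code capacity. Without constraints, Ahlswede [3] showed that the latter is either zero or equal to the former. It is zero when the jammer can symmetrize the channel, that is, imitate a codeword [4], [5]. With constraints, what matters is the cost of the imitation [5]. In particular, Csiszár and Narayan [6] proved that the classical Gaussian AVC has positive capacity exactly when the transmitter has more power than the jammer. Hughes and Narayan [7] found the random code capacity of parallel Gaussian channels by double water filling.

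Pereg and Steinberg [8] solved the classical AVC with colored Gaussian noise by reducing it to an AVC with *fixed parameters*. Their key observation is that the cost of imitation adds up over the parameter values. Under joint coding, a band that is expensive to imitate therefore protects the other bands.

Finite-dimensional quantum AVCs are studied in [9], [10]. For a beam splitter, Nötzel and Seitz [11] characterized the random code capacity with coherent inputs and a semi-classical jammer. They noted that the decoder of [6] has no direct quantum counterpart, and suggested that the two capacities agree whenever both are positive. In [12], they gave conditions for a positive rate without preshared randomness, for a balanced beam splitter and a jammer confined to displaced thermal states under a per-letter energy limit. The strongest result known to us is that of Seitz and Nötzel [13]. They achieve the thermal-loss capacity against an arbitrary energy-limited quantum jammer, using $O(\log n)$ shared random bits.

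In this paper, we determine the capacity with no shared randomness and no restriction on the type of light. We do so for all phase-insensitive Gaussian channels with fixed parameters, including amplifiers and multiband links. The cost of imitation turns out to have a quantum part. A jammer with the weaker coupling must amplify the codeword that it imitates, and amplification with gain $G$ adds $G-1$ photons per mode [14]. Since the jammer knows the codebook, it might hope to prepare the imitation directly and avoid this charge. We show that suitable codes force it to pay in full, whereas Gaussian codes can force only half.

The analysis follows the fixed-parameter approach of [8]. A short part of the message, called the key, selects the positions of sparse pilots throughout the block. The receiver tests each key with one score, summed over all parameter values. The main step is a single-mode test that recognizes a pilot because it makes the inferred state of the jammer unphysical. Message-dependent patterns of noise levels were used for classical keyless authentication by Graves *et al.* [15], and phase randomization was used against bosonic jammers in [11]. Our converse must handle codewords that superpose different power allocations. For this we combine symmetrization with the strong converse method of Bardhan *et al.* [16].

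## II. Bosonic Channels with Fixed Parameters

### A. Notation

Logarithms are natural, $[x]_+=\max(x,0)$, and $g(x)=(x+1)\log(x+1)-x\log x$. We write $\{H\le h\}$ for a spectral projector.

A mode has number operator $\hat n=a^\dagger a$, number states $|r\rangle$, displacements $D(z)=e^{za^\dagger-\bar za}$, and coherent states $|z\rangle=D(z)|0\rangle$. The letter $r$ always denotes a photon count. On $n$ modes, $\Pi_b=\{\sum_i\hat n_i\le b\}$.

A state is determined by its characteristic function $\chi_\rho(\xi)=\operatorname{tr}[\rho D(\xi)]$. Displacement by $z$ multiplies this function by $e_\xi(z)=e^{\xi\bar z-\bar\xi z}$. The density $\varphi_v$ of $\mathcal{CN}(0,v)$ satisfies $\int\varphi_v(z)e_\xi(z)\,d^2z=e^{-v|\xi|^2}$. The thermal state is
$$\tau_u=\sum_r \frac{u^r}{(1+u)^{r+1}}|r\rangle\langle r|=\int\varphi_u(z)|z\rangle\langle z|\,d^2z,$$
with $\tau_0$ the vacuum. It satisfies
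$$\chi_{\tau_u}(\xi)=e^{-(u+1/2)|\xi|^2},\qquad -\log\tau_u=g(u)+g'(u)(\hat n-u)\quad(u>0).\tag{1}$$
Heterodyne detection of $\rho$ gives an outcome $Y$ with density $\langle y|\rho|y\rangle/\pi$, and
$$\mathbb E\,e_\xi(Y)=e^{-|\xi|^2/2}\chi_\rho(\xi).\tag{2}$$

### B. Channel Description

A parameter is a triple $t=(\eta_t,\kappa_t,\nu_t)$ with $\eta_t,\kappa_t>0$ and $\nu_t\ge[\eta_t+\kappa_t-1]_+$. Its entries are the transmitter's gain, the jammer's gain, and the output photon number for vacuum inputs. The channel $\mathcal W_t$ maps the transmitter's state $\rho$ and the jammer's state $\sigma$ to the state with characteristic function
$$\chi_\rho(\sqrt{\eta_t}\,\xi)\;\chi_\sigma(\sqrt{\kappa_t}\,\xi)\;e^{-(\nu_t+(1-\eta_t-\kappa_t)/2)|\xi|^2}.\tag{3}$$
This is a beam splitter followed by an arbitrary phase-insensitive Gaussian channel. The model of [11], [13] is $t=(\eta,1-\eta,0)$. We write $G_t=\eta_t/\kappa_t$.

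The AVC with fixed parameters is $\mathcal W^n=\bigotimes_{i=1}^n\mathcal W_{\theta_i}$. The sequence $\theta^n$ is known to all parties, may depend on $n$, and takes values in a finite set $\mathcal T$. Its type converges to a distribution $P_T$ of full support, and $T\sim P_T$.

For $v\ge[c-1]_+$, let $\Phi_{c,v}$ be the single-mode channel
$$\chi(\xi)\mapsto\chi(\sqrt c\,\xi)\,e^{-(v+(1-c)/2)|\xi|^2}.$$
Then $\mathcal W_t(\cdot\otimes\tau_u)=\Phi_{\eta_t,\nu_t+\kappa_tu}$ and $\mathcal W_t(\tau_u\otimes\cdot)=\Phi_{\kappa_t,\nu_t+\eta_tu}$. We use two known properties of these channels.

**Lemma 1.** Let $\Phi=\bigotimes_i\Phi_{c_i,v_i}$ act on any $n$-mode state $\rho$.

1. The law of the output photon counts is obtained from the law of the input counts $r^n$ through a classical memoryless channel. Its $i$th output has mean $c_ir_i+v_i$ and variance $c_i(1-c_i+2v_i)r_i+v_i(1+v_i)$.
2. (Giovannetti, Holevo and Mari [17].) For $q>1$, the Schatten norm satisfies $\|\Phi(\rho)\|_q\le\|\bigotimes_i\tau_{v_i}\|_q$.

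Part 1 holds because $\Phi$ commutes with the phase rotation of each mode, so only the diagonal of $\rho$ affects the counts. For input $|r\rangle$, differentiating the characteristic function gives the factorial moments $cr+v$ and $c^2r(r-1)+4crv+2v^2$.

### C. Coding

**Definition 1 (Code).** A code consists of $n$-mode states $\rho_1,\dots,\rho_M$ and decoding operators $Q_m\ge0$ with $\sum_mQ_m\le I$. Its average codeword is $\bar\rho=\frac1M\sum_m\rho_m$. Its probability of error against an $n$-mode jamming state $\sigma$ is
$$P_e(\sigma)=1-\frac1M\sum_m\operatorname{tr}\big[Q_m\mathcal W^n(\rho_m\otimes\sigma)\big].$$

The jammer knows the code but not the message. A *random code* is a code chosen at random, with the choice hidden from the jammer. In that case, $\bar\rho$ and $P_e$ are also averaged over the choice.

### D. Capacity Under Constraints

Fix an input constraint $\Omega>0$ and a state constraint $\Lambda>0$. A jamming state is *admissible* if it is supported on the range of $\Pi_{n\Lambda}$.

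**Definition 2 (Capacity).** An $(M,n,\varepsilon)$ code satisfies $\operatorname{tr}[\Pi_{n\Omega}\bar\rho]\ge1-\varepsilon$, and $P_e(\sigma)\le\varepsilon$ for all admissible $\sigma$. A rate $R$ is achievable if there are $(M_n,n,\varepsilon_n)$ codes with $M_n\ge e^{nR}$ and $\varepsilon_n\to0$. The supremum of achievable rates is the deterministic code capacity $\mathbb C$. With random codes, it is the random code capacity $\mathbb C^\star$.

These are photon-number occupation constraints, as in [16]. They are the quantum counterparts of the almost-sure power constraints in [6], [8].

A state with weight $v$ outside a subspace is within trace distance $\sqrt v$ of a state supported on it. Hence an $(M,n,\varepsilon)$ code satisfies, for *every* state $\sigma$,
$$P_e(\sigma)\le\varepsilon+\sqrt{\operatorname{tr}[\sigma(I-\Pi_{n\Lambda})]}.\tag{4}$$
For the same reason, the capacities do not change if every codeword must be supported on the range of $\Pi_{n\Omega}$.

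## III. Main Results – Channels with Fixed Parameters

An *allocation* is a function $\mathcal T\to[0,\infty)$. For allocations $\omega$ and $\lambda$, let
$$\mathsf R(\omega,\lambda)=\mathbb E\Big[g\big(\eta_T\omega(T)+\kappa_T\lambda(T)+\nu_T\big)-g\big(\kappa_T\lambda(T)+\nu_T\big)\Big].$$
This function is continuous, and it is increasing and concave in $\omega$. It is convex in $\lambda$, since $g''(x)=-1/(x(x+1))$ is increasing.

### A. Random Code Capacity

We start with a coding lemma that tolerates the removal of a few modes.

**Lemma 2 (Data decoding).** Let $0<R<\min_{\mathbb E\lambda(T)\le\Lambda}\mathsf R(\omega,\lambda)$. There is $\gamma\in(0,1)$ with the following property. Let $\mathcal D\subseteq[1:n]$ contain at least $(1-\gamma)nP_T(t)$ positions with parameter $t$, for each $t$. Draw $\lceil e^{nR}\rceil$ coherent-state codewords on $\mathcal D$, with independent amplitudes $x_i(m)\sim\mathcal{CN}(0,\omega(\theta_i))$. Then there is a decoder on the modes in $\mathcal D$ whose probability of error, averaged over the codebook, is $O(1/n)$, uniformly in $\mathcal D$ and in admissible $\sigma$.

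The proof is given in Appendix A.

**Theorem 3.** The random code capacity is
$$\mathbb C^\star=\max_{\mathbb E\omega(T)\le\Omega}\ \min_{\mathbb E\lambda(T)\le\Lambda}\mathsf R(\omega,\lambda).$$

The proof is given in Appendix D. For a single beam splitter, this formula is due to Seitz and Nötzel [13].

### B. Deterministic Code Capacity

#### 1) Capacity Theorem

In the terminology of [8], define the symmetrizability cost and the symmetrizability threshold by
$$\widetilde\Lambda(\omega)=\mathbb E\big[G_T\,\omega(T)+[G_T-1]_+\big],$$
$$L^*=\max_{\mathbb E\omega(T)\le\Omega}\widetilde\Lambda(\omega)=\Omega\max_tG_t+\mathbb E[G_T-1]_+ .$$

**Theorem 4.** If $\Lambda>L^*$, then $\mathbb C=0$. If $\Lambda<L^*$, then
$$\mathbb C=\max_{\substack{\omega:\ \mathbb E\omega(T)\le\Omega,\\ \widetilde\Lambda(\omega)\ge\Lambda}}\ \ \min_{\lambda:\ \mathbb E\lambda(T)\le\Lambda}\mathsf R(\omega,\lambda).\tag{5}$$
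The capacity is achieved by pure product codewords whose letters are coherent states or number states.

The proof is given in Appendix C.

*Remark 1.* Suppose that $G_t=G$ for all $t$. Then every allocation of full power has cost $L^*$, so $\mathbb C=\mathbb C^\star$ whenever $\Lambda<G\Omega+[G-1]_+$. For unrestricted codewords and $\Lambda\ne L^*$, this confirms the suggestion in [11]. It also shows when the shared bits in [13] can be dispensed with.

*Remark 2.* We do not determine the capacity at the single value $\Lambda=L^*$. The corresponding value is also excluded from the general theorems in [5], [8].

#### 2) Decoding Rule

The receiver finds the key by means of the following test. Let $\mathbb E_{\rho,\sigma}$ denote expectation over the heterodyne outcome $Y$ of $\mathcal W_t(\rho\otimes\sigma)$.

**Lemma 5 (Pilot test).** Fix a parameter $t$, a number $\omega\ge0$, and $\delta>0$. Let $G=G_t$ and $\Delta=[G-1]_+$. There are states $\mu_1,\mu_2$ with finite photon-number variance, and bounded real functions $f_1,f_2$, such that for every single-mode state $\sigma$,
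$$\mathbb E_{\tau_\omega,\sigma}f_w(Y)\ge0,\qquad w=1,2,\tag{6}$$
$$\frac12\sum_{w=1}^2\mathbb E_{\mu_w,\sigma}f_w(Y)\le\operatorname{tr}[\sigma\hat n]-G\omega-\Delta+\delta.\tag{7}$$
The states $\mu_w$ are mixtures of number states. If $G>1$, then (6) and (7) can also be met with squeezed vacuum states and $\Delta=(G-1)/2$.

The proof is given in Appendix B. The idea is as follows. A data letter is thermal on average. Assuming that a mode carries data, the receiver can invert (3) and estimate a positive observable of the jammer's mode. If the assumption is right, the estimate has nonnegative mean, which is (6). If the mode carries a pilot, the inversion returns an amplified copy of the pilot, with added noise determined by $\sigma$. When the jammer has too few photons, this noise is below the quantum limit, and the estimate has negative mean.

#### 3) Codebook Generation

To handle all entangled jamming states at once, we use the operator method of Ahlswede and Winter [18].

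**Lemma 6.** Let $0\le F_k\le I$, $k\in[1:K]$, be an adapted sequence of random $d\times d$ matrices, each with conditional mean at most $\varepsilon I$ given the past. Then $\mathbb E\|\sum_kF_k\|\le\log d+2K\varepsilon$.

Indeed, the Golden–Thompson inequality and $e^{F_k}\le I+2F_k$ give $\mathbb E\operatorname{tr}e^{\sum_kF_k}\le d(1+2\varepsilon)^K$ by induction. The claim follows by Jensen's inequality.

### C. Super-Additivity

**Example 1.** Consider two equally frequent bands, with parameters $(\frac12,\frac12,0)$ and $(\frac12,\frac14,10)$. Let $\Omega=1$ and $\Lambda=2$, so that $L^*=\frac52$. The first-order conditions show that $\lambda=(4,0)$ is optimal in both theorems. The optimal input allocation is $(2,0)$ in Theorem 3 and $(1,1)$ in Theorem 4. Thus
$$\mathbb C^\star=\tfrac12[g(3)-g(2)]\approx0.170,$$
$$\mathbb C=\tfrac12[g(2.5)-g(2)+g(10.5)-g(10)]\approx0.115 .$$
Now suppose that one band is used alone, with both budgets concentrated on it. The first band then yields rate zero, and the second yields $\frac12[g(12)-g(11)]\approx0.042$. Joint coding achieves more than the sum, as it does for the classical channels in [8].

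## IV. Gaussian Codewords

### A. Results

Let $\mathbb C_{\rm G}$ be the deterministic code capacity when every codeword must be a mixture of $n$-mode Gaussian states. Arbitrary squeezing and Gaussian entanglement are allowed, and the decoder is unrestricted.

**Theorem 7.** Suppose that $G_t=G>1$ for all $t$. Then
$$\mathbb C_{\rm G}=\begin{cases}\mathbb C^\star&\text{if }\Lambda<G\Omega+\frac12(G-1),\\[2pt] 0&\text{if }\Lambda>G\Omega+\frac12(G-1).\end{cases}$$

The proof is given in Appendix E.

### B. Discussion

By Theorems 4 and 7, in the range
$$G\Omega+\tfrac12(G-1)<\Lambda<G\Omega+G-1,$$
Gaussian codes achieve no positive rate, while non-Gaussian codes achieve the random code capacity. For example, take a beam splitter with $\eta=0.9$, and let $\Omega=0.1$. The two thresholds are $4.9$ and $8.9$. At $\Lambda=5$, we have $\mathbb C_{\rm G}=0$ and $\mathbb C=g(0.59)-g(0.5)\approx0.094$. Here the received jamming power is more than five times the received signal power. On the classical Gaussian AVC, a ratio of one already rules out communication [6].

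The gap has a simple source. A dilation of phase space maps Gaussian states to states, although it is not a positive map on all states [19]. The jammer can use it in place of a noisy amplifier against a Gaussian code, but not against our number-state pilots.

## V. Main Results – Colored Gaussian Noise

Fix one parameter $(\eta,\kappa,\nu)$ and let $G=\eta/\kappa$. Suppose that the output modes are further displaced by a zero-mean, circularly symmetric, stationary Gaussian process with bounded power spectral density $\Psi_Z$. Put $\Psi=\nu+\Psi_Z$, and define water levels $\beta<\alpha$ by
$$\frac1{2\pi}\int_{-\pi}^{\pi}[\beta-\Psi(\phi)]_+\,d\phi=\kappa\Lambda,\qquad\frac1{2\pi}\int_{-\pi}^{\pi}[\alpha-\Psi(\phi)]_+\,d\phi=\kappa\Lambda+\eta\Omega .$$

**Theorem 8.** The random code capacity with colored noise is
$$\mathbb C^\star=\frac1{2\pi}\int_{-\pi}^{\pi}\Big[g\big(\max(\alpha,\Psi(\phi))\big)-g\big(\max(\beta,\Psi(\phi))\big)\Big]d\phi .$$
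The deterministic code capacity equals $\mathbb C^\star$ if $\Lambda<G\Omega+[G-1]_+$, and is zero if $\Lambda>G\Omega+[G-1]_+$. For $G>1$, Theorem 7 holds for this channel as well.

The proof is given in Appendix F.

## Appendix A: Proof of Lemma 2

By uniform continuity, we can choose $\gamma$ so small that
$$(1-\gamma)\,\mathbb E\big[g(\eta_T\omega(T)+\kappa_T\lambda(T)+\nu_T+\gamma)-g(\kappa_T\lambda(T)+\nu_T+\gamma)\big]\ge R+3\gamma\tag{8}$$
whenever $\mathbb E\lambda(T)\le\Lambda/(1-\gamma)$. All operators below act on the modes in $\mathcal D$. The restriction of an admissible state to these modes still has at most $n\Lambda$ photons.

*Tests.* Let $d_t$ be the number of positions in $\mathcal D$ with parameter $t$. A *profile* is a tuple $j=(j_t)$ of nonnegative integers with sum at most $n\Lambda$. For each profile, put
$$u_t=\kappa_tj_t/d_t+\nu_t+\gamma,\qquad u_t'=u_t+\eta_t\omega(t),$$
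$$H_j=-\log\bigotimes_{i\in\mathcal D}\tau_{u_{\theta_i}},\qquad h_j=\sum_td_t\big[g(u_t)-\gamma g'(u_t)\big].$$
Define $H'_j$ and $h'_j$ in the same way from $u'_t$. Since $g'$ is decreasing, (8) with $\lambda(t)=j_t/d_t$ gives $h'_j-h_j\ge n(R+3\gamma)$.

For a codeword $x$, let $U_x=\bigotimes_iD(\sqrt{\eta_{\theta_i}}\,x_i)$, and define
$$P_j=\{H_j\le h_j+n\gamma\},\qquad P'_j=\{H'_j\ge h'_j-n\gamma\},\qquad A_{x,j}=P'_jU_xP_jU_x^\dagger P'_j .$$
We have $P_j\le e^{h_j+n\gamma}e^{-H_j}$ and $\mathbb E_x\,U_xe^{-H_j}U_x^\dagger=e^{-H'_j}$. Therefore
$$\mathbb E_xA_{x,j}\le e^{h_j-h_j'+2n\gamma}I\le e^{-n(R+\gamma)}I.\tag{9}$$
Set $S_x=\sum_jA_{x,j}$ and $A_x=S_x(S_x+I/n)^{-1}$. The function $s\mapsto s/(s+1/n)$ is operator monotone, so for every $j$,
$$A_{x,j}-I/n\le A_x\le nS_x.\tag{10}$$

*Decoding.* Let $\Sigma=I/n+\sum_mA_{x(m)}$ and $Q_m=\Sigma^{-1/2}A_{x(m)}\Sigma^{-1/2}$.

*Analysis of Probability of Error.* The Hayashi–Nagaoka inequality [20] states that
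$$I-(A+B)^{-1/2}A(A+B)^{-1/2}\le2(I-A)+4B$$
for $0\le A\le I$ and $B\ge0$. Put $\Phi=\bigotimes_i\Phi_{\kappa_{\theta_i},\nu_{\theta_i}}$. The output for codeword $x$ is $U_x\Phi(\sigma)U_x^\dagger$, so the expected error is at most
$$2\,\mathbb E_x\operatorname{tr}\big[(I-A_x)U_x\Phi(\sigma)U_x^\dagger\big]+4e^{nR}\|\mathbb E_xA_x\|+4/n.\tag{11}$$
There are polynomially many profiles. Thus the second term is exponentially small, by (9) and (10).

Consider the first term. A phase rotation of any mode commutes with $\Phi$ and with all $P_j,P'_j$. It can therefore be absorbed into a rotation of $x$, whose law is invariant. Hence $\sigma$ may be replaced by its diagonal part, and it suffices to treat a number state $|r^{\mathcal D}\rangle$ with $\sum_ir_i\le n\Lambda$.

Take the profile $j_t=\sum_{i\in\mathcal D:\theta_i=t}r_i$. By (1) and Lemma 1, $H_j$ has mean $h_j$ and variance $O(n)$ in the state $\Phi(\sigma)$. Likewise, $H'_j$ has mean $h'_j$ and variance $O(n)$ in the state $\mathbb E_xU_x\Phi(\sigma)U_x^\dagger$.

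For projectors $P,P'$ and a unit vector $\psi$,
$$1-\|PP'\psi\|^2=\|(I-P')\psi\|^2+\|(I-P)P'\psi\|^2\le3\|(I-P')\psi\|^2+2\|(I-P)\psi\|^2 .$$
Hence $I-A_{x,j}\le3(I-P'_j)+2U_x(I-P_j)U_x^\dagger$. By Chebyshev's inequality and (10), the first term of (11) is $O(1/n)$. ∎

## Appendix B: Proof of Lemma 5

Omit the subscript $t$, and put $b=1+\eta\omega+\nu$ and $\bar n=\operatorname{tr}[\sigma\hat n]$. In proving (7) we may assume $\bar n<\infty$. For each $\zeta$, define the bounded function
$$\widehat\chi_\zeta(y)=e_{\zeta/\sqrt\kappa}(y)\,e^{(b-\kappa/2)|\zeta|^2/\kappa}.$$
By (1)–(3),
$$\mathbb E_{\rho,\sigma}\widehat\chi_\zeta(Y)=\chi_\sigma(\zeta)\,\frac{\chi_\rho(\sqrt G\zeta)}{\chi_{\tau_\omega}(\sqrt G\zeta)}.\tag{12}$$
In particular, $\widehat\chi_\zeta(Y)$ is an unbiased estimate of $\chi_\sigma(\zeta)$ when $\rho=\tau_\omega$.

### Part 1: $G\le1$

Take $\mu_1=\mu_2=|0\rangle\langle0|$. For $0<s\le1/\kappa$, let
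$$f_1(y)=f_2(y)=\frac1{s\kappa}\Big(\frac1{1+sb}-e^{-s|y|^2}\Big).$$
If $\rho=\tau_\omega$ and $\sigma=|z\rangle\langle z|$, then $Y\sim\mathcal{CN}(\sqrt\kappa z,b)$. A Gaussian integral gives
$$\mathbb E_{\tau_\omega,\sigma}e^{-s|Y|^2}=\frac1{1+sb}\operatorname{tr}\Big[\sigma\Big(1-\frac{s\kappa}{1+sb}\Big)^{\hat n}\Big].$$
A bounded operator is determined by its expectations in coherent states, so this identity holds for every $\sigma$. The right side is at most $1/(1+sb)$, which proves (6).

With vacuum input, $\mathbb E|Y|^2=1+\nu+\kappa\bar n$. The inequalities $e^{-x}\ge1-x$ and $1/(1+x)\le1-x+x^2$ give
$$\mathbb Ef_w(Y)\le\bar n-G\omega+sb^2/\kappa .$$
For small $s$, this proves (7).

### Part 2: $G>1$, number states

For $u>\omega$, let both pilots be the photon-added thermal state [21],
$$\mu=\frac{\partial}{\partial u}\big[(1+u)\tau_u\big]=\frac1{u(1+u)}\sum_rr\Big(\frac u{1+u}\Big)^r|r\rangle\langle r| .$$
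Put $v=G(u-\omega)$. By (1), the ratio in (12) for $\rho=\mu$ is
$$\big(1-G(1+u)|\zeta|^2\big)e^{-v|\zeta|^2}=\int V(z)e_\zeta(z)\,d^2z,\qquad V=\varphi_v+G(1+u)\,\partial_v\varphi_v .\tag{13}$$
The kernel $V$ is real and integrable, and it takes both signs.

We would like to estimate the vacuum projector $|0\rangle\langle0|=\frac1\pi\int e^{-|\zeta|^2/2}D(\zeta)\,d^2\zeta$. To obtain a bounded estimate of a positive operator, truncate the integral and square it:
$$O_\ell=\Big(\frac1\pi\int_{|\zeta|\le\ell}e^{-|\zeta|^2/2}D(\zeta)\,d^2\zeta\Big)^2 .$$
The truncated integral is Hermitian, so $O_\ell\ge0$. Also, $O_\ell\to|0\rangle\langle0|$ in operator norm as $\ell\to\infty$. A product of two displacements is a displacement times a phase. Hence $O_\ell=\int D(\zeta)\,\mathsf m(d\zeta)$ for a finite complex measure $\mathsf m$ supported on $|\zeta|\le2\ell$. It follows that
$$f(y)=\operatorname{Re}\int\widehat\chi_\zeta(y)\,\mathsf m(d\zeta)$$
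is bounded. By (12), $\mathbb E_{\tau_\omega,\sigma}f(Y)=\operatorname{tr}[\sigma O_\ell]\ge0$. By (12) and (13),
$$\mathbb E_{\mu,\sigma}f(Y)=\int V(z)\operatorname{tr}\big[O_\ell D(z)\sigma D(z)^\dagger\big]d^2z\le\operatorname{tr}[\sigma X]+\|V\|_{L^1}\big\|O_\ell-|0\rangle\langle0|\big\|,\tag{14}$$
where $X=\int V(z)|z\rangle\langle z|\,d^2z=\tau_v+G(1+u)\,\partial_v\tau_v$.

Since $\partial_v\tau_v=\tau_v\,(\hat n-v)/(v(1+v))$, we obtain
$$X=\frac{G(1+u)}{v(1+v)^2}\Big(\frac v{1+v}\Big)^{\hat n}(\hat n-r_0),\qquad r_0=\frac{u-\omega}{1+u}\,(G\omega+G-1).$$
For $0<x<1$ and all $r\ge0$, we have $x^r(r-r_0)\le x^{r_0}(r-r_0)$, as one checks separately for $r\ge r_0$ and $r<r_0$. Therefore
$$X\le A(\hat n-r_0),\qquad A=\frac{G(1+u)}{v(1+v)^2}\Big(\frac v{1+v}\Big)^{r_0}>0 .$$
Choose $u$ so large that $r_0\ge G\omega+G-1-\delta/2$. Then choose $\ell$ so large that the last term in (14) is at most $A\delta/2$. The functions $f_1=f_2=f/A$ satisfy (6) and (7).

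### Part 3: $G>1$, squeezed states

Let $\mu_1$ be the squeezed vacuum with
$$\chi_{\mu_1}(\xi)=\exp\big(-\epsilon(\operatorname{Re}\xi)^2-(\operatorname{Im}\xi)^2/(4\epsilon)\big),$$
and let $\mu_2$ be its rotation by $\pi/2$. For $s>0$, put $\zeta_1=s$, $\zeta_2=is$ and $c=G(\omega+\frac12-\epsilon)$. For $\rho=\mu_w$ and $\zeta=\zeta_w$, the ratio in (12) is $e^{cs^2}$. Define
$$f_w=\big(1-\operatorname{Re}\widehat\chi_{\zeta_w}\big)\big/\big(s^2e^{cs^2}\big).$$
Then (6) holds because $|\chi_\sigma|\le1$. Applying $\cos x\ge1-x^2/2$ to the two quadratures gives $\frac12\sum_w\operatorname{Re}\chi_\sigma(\zeta_w)\ge1-s^2(\bar n+\frac12)$. Thus the left side of (7) is at most
$$\bar n+\frac12-\frac{1-e^{-cs^2}}{s^2}.$$
As $\epsilon,s\to0$, the terms following $\bar n$ tend to $-G\omega-\frac12(G-1)$. ∎

## Appendix C: Proof of Theorem 4

Throughout this appendix, $\Delta_t=[G_t-1]_+$.

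### A. Achievability Proof

Let $\Lambda<L^*$, and let $R>0$ be smaller than the right side of (5). Some allocation satisfies both constraints in (5) strictly. Mixing a small amount of it into a maximizer, we obtain $\omega$ and $\delta>0$ with
$$\mathbb E\omega(T)<\Omega,\qquad\widetilde\Lambda(\omega)>\Lambda+6\delta,\qquad R<\min_{\mathbb E\lambda(T)\le\Lambda}\mathsf R(\omega,\lambda).\tag{15}$$
Take $\gamma$ from Lemma 2. For each $t$, take $\mu_{t,w}$ and $f_{t,w}$ from Lemma 5, applied with $\omega(t)$ and $\delta$. Let $B>0$ bound all $|f_{t,w}|$. Choose $p>0$, and then $s>0$, so that
$$pB\le\delta,\qquad3p\le\gamma,\qquad\mathbb E\omega(T)+p\max_{t,w}\operatorname{tr}[\mu_{t,w}\hat n]<\Omega,$$
$$2Bs\le1,\qquad4B^2s\le p\delta .$$
Put $\tilde f_{t,w}=f_{t,w}+pB$, so that $|\tilde f_{t,w}|\le2B$.

*Codebook Generation.* The message is a pair $(k,m)$, with key $k\in[1:K]$, $K=n^2$, and $m\in[1:\lceil e^{nR}\rceil]$. Generate independent subcodebooks $\mathscr C_k$ as follows. Draw an i.i.d. pattern $w^n(k)$ whose letters are $0,1,2$ with probabilities $1-p,\frac p2,\frac p2$. Then, independently for each $m$ and $i$:

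- If $w_i(k)=0$, letter $i$ is a coherent state with amplitude drawn from $\mathcal{CN}(0,\omega(\theta_i))$.
- Otherwise, letter $i$ is a pure state drawn from the spectral decomposition of $\mu_{\theta_i,w_i(k)}$.

*Encoding.* To send $(k,m)$, transmit the $m$th codeword of $\mathscr C_k$.

*Decoding.* The receiver privately selects a set $\mathcal J$, including each position independently with probability $p$. This choice is part of its measurement. It heterodynes the modes in $\mathcal J$ and computes, for each key $k'$,
$$Z_{k'}=\sum_{i\in\mathcal J:\ w_i(k')\ne0}\tilde f_{\theta_i,w_i(k')}(Y_i).$$
The key $k'$ is *accepted* if $Z_{k'}\le-2p^2\delta n$. If exactly one key $\hat k$ is accepted, the receiver applies the decoder of Lemma 2 for $\mathscr C_{\hat k}$ to the unmeasured modes $\mathcal D_{\hat k}=\{i\notin\mathcal J:w_i(\hat k)=0\}$. Otherwise, or if this set is too small for the lemma, it declares an error.

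*Analysis of Probability of Error.* Suppose that the key is $k$ and that $m$ is uniform. An error implies one of the following events:

- $\mathcal E_1$: the key $k$ is not accepted.
- $\mathcal E_2$: the decoder for $\mathscr C_k$ on $\mathcal D_k$ fails to return $m$.
- $\mathcal E_3$: some $k'<k$ is accepted.
- $\mathcal E_4$: some $k'>k$ is accepted.

These events have a joint distribution, since $\mathcal J$ and $\mathcal D_k$ are disjoint. We first fix an admissible $\sigma$ and all subcodebooks other than $\mathscr C_k$, and average over $\mathscr C_k$ and $\mathcal J$.

*The true key.* The pattern, the letters and the sampling are independent across positions. Hence $\mathbb Ee^{sZ_k}=\operatorname{tr}[\sigma\bigotimes_iN_i]$, where $N_i\ge0$ is the operator defined on single-mode states $\sigma'$ by
$$\operatorname{tr}[\sigma'N_i]=1-p^2+\frac{p^2}2\sum_{w=1}^2\mathbb E_{\mu_{\theta_i,w},\sigma'}\,e^{s\tilde f_{\theta_i,w}(Y)} .$$
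Compress $N_i$ to the span of $|0\rangle,\dots,|\lfloor n\Lambda\rfloor\rangle$. This does not change the expectation, because $\sigma$ is admissible. Put $c_i=G_{\theta_i}\omega(\theta_i)+\Delta_{\theta_i}$. By (7) and the bound $e^x\le1+x+x^2$ for $|x|\le1$,
$$N_i\le I+p^2s\,(\hat n_i-c_i+\delta+pB+4B^2s)\le\exp\big(p^2s(\hat n_i-c_i+3\delta)\big).$$
Tensor products preserve the order of positive matrices. On the support of $\sigma$ we have $\sum_i\hat n_i\le n\Lambda$. By (15), $\sum_ic_i\ge n(\Lambda+6\delta)$ for large $n$. This is where the costs add up over the parameter values. We obtain $\mathbb Ee^{sZ_k}\le e^{-3p^2s\delta n}$, and Markov's inequality gives
$$\Pr(\mathcal E_1)\le e^{-p^2s\delta n}.$$

*A false key.* Let $k'\ne k$, so that $w^n(k')$ is fixed. Averaged over $\mathscr C_k$, the input is the product of the states
$$\bar\rho_i=(1-p)\tau_{\omega(\theta_i)}+\tfrac p2(\mu_{\theta_i,1}+\mu_{\theta_i,2}).$$
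By (6), $\mathbb E_{\bar\rho_i,\sigma'}\tilde f_{\theta_i,w}(Y)\ge-pB+pB=0$ for all $\sigma'$ and $w$. As above, $\mathbb Ee^{-sZ_{k'}}=\operatorname{tr}[\sigma\bigotimes_iN'_i]$, now with $0\le N'_i\le(1+4pB^2s^2)I$. Hence $\mathbb Ee^{-sZ_{k'}}\le e^{p^2s\delta n}$. By Markov's inequality and the union bound,
$$\Pr(\mathcal E_3)+\Pr(\mathcal E_4)\le Ke^{-p^2s\delta n}.$$

*The data.* Each position lies in $\mathcal D_k$ independently with probability $(1-p)^2>1-\gamma$. Thus $\mathcal D_k$ meets the condition of Lemma 2 with probability tending to one. Given $\mathcal D_k$, the amplitudes on it have the distribution required by that lemma. Hence $\Pr(\mathcal E_2)\to0$.

All four probabilities are therefore bounded by some $\varepsilon_n\to0$, which depends neither on $\sigma$ nor on the other subcodebooks.

*A fixed codebook.* For a given codebook and key $k$, the probability of $\mathcal E_j$ equals $\operatorname{tr}[\sigma F_{j,k}]$ for an operator $0\le F_{j,k}\le I$ on the range of $\Pi_{n\Lambda}$. This space has dimension $\binom{n+\lfloor n\Lambda\rfloor}{n}\le e^{n(1+\Lambda)}$.

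For $j\le3$, the operator $F_{j,k}$ depends only on $\mathscr C_1,\dots,\mathscr C_k$. The bounds above show that its mean given $\mathscr C_1,\dots,\mathscr C_{k-1}$ is at most $\varepsilon_nI$. For $j=4$, the same holds with the keys in reverse order. By Lemma 6,
$$\mathbb E\max_{\sigma\text{ admissible}}P_e(\sigma)\le\frac1K\sum_{j=1}^4\mathbb E\Big\|\sum_kF_{j,k}\Big\|\le\frac{4(1+\Lambda)}n+8\varepsilon_n .$$

Finally, $\mathbb E\bar\rho=\bigotimes_i\bar\rho_i$. Its total photon count has variance $O(n)$, and its mean per mode has a limit below $\Omega$. Hence $\mathbb E\operatorname{tr}[\bar\rho(I-\Pi_{n\Omega})]\to0$. For each $n$, choose a codebook for which the sum of this weight and the worst-case error is at most its expectation. These deterministic codes achieve the rate $R$. ∎

### B. Converse Proof

We use the symmetrization argument of [2], [4] in the following form.

**Lemma 9.** Consider an $(M,n,\varepsilon)$ code with $M\ge2$ and $\varepsilon<\frac14$. Suppose that states $\sigma_m$ satisfy $\mathcal W^n(\rho_m\otimes\sigma_{m'})=\mathcal W^n(\rho_{m'}\otimes\sigma_m)$ for all $m,m'$. Then their average $\bar\sigma$ satisfies $\operatorname{tr}[\bar\sigma(I-\Pi_{n\Lambda})]\ge(\frac14-\varepsilon)^2$.

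*Proof.* For $m\ne m'$, the pairs $(m,m')$ and $(m',m)$ produce the same output, so their success probabilities sum to at most one. Hence $P_e(\bar\sigma)\ge\frac{M-1}{2M}\ge\frac14$. Now apply (4). ∎

Consider $(M,n,\varepsilon_n)$ codes with $M\ge e^{nR}$, $R>0$ and $\varepsilon_n\to0$. Fix $0<\delta<\Lambda/2$.

*Step 1: A constant part of the code is expensive to imitate.* Let
$$\sigma_m=\Big(\bigotimes_i\Phi_{G_{\theta_i},\Delta_{\theta_i}}\Big)(\rho_m).$$
By (3), the characteristic function of $\mathcal W^n(\rho_m\otimes\sigma_{m'})$ is a fixed Gaussian times $\chi_{\rho_m}\chi_{\rho_{m'}}$, with both factors evaluated at $(\sqrt{\eta_{\theta_i}}\,\xi_i)_i$. This is symmetric in $m,m'$, so Lemma 9 applies.

Let $P$ project onto the span of the number states $|r^n\rangle$ with
$$\sum_ir_i\le n\Omega,\qquad\sum_i\big(G_{\theta_i}r_i+\Delta_{\theta_i}\big)\ge n(\Lambda-\delta).\tag{16}$$
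The counts of $\bar\rho$ violate the first condition with probability at most $\varepsilon_n$. If they satisfy the first and violate the second, then by Lemma 1 the count of $\bar\sigma$ exceeds $n\Lambda$ with probability $O(1/n)$. Lemma 9 therefore gives
$$\operatorname{tr}[P\bar\rho]\ge\tfrac1{16}-o(1).\tag{17}$$

For $r^n$ satisfying (16), put $\omega_r(t)=\frac1{nP_T(t)}\sum_{i:\theta_i=t}r_i$. For large $n$, this allocation belongs to
$$\mathcal A_\delta=\{\omega:\ \mathbb E\omega(T)\le\Omega,\ \widetilde\Lambda(\omega)\ge\Lambda-2\delta\}.$$
If $\Lambda>L^*$, then $\mathcal A_\delta$ is empty for small $\delta$. Then $P=0$, contradicting (17), and so $\mathbb C=0$. From now on, let $\Lambda<L^*$.

*Step 2: A thermal jammer confines the outputs of that part.* Let
$$\mathcal B_\delta=\{\lambda:\ \lambda(t)\ge\delta\text{ for all }t,\ \mathbb E\lambda(T)\le\Lambda-\delta\}.$$
By the minimax theorem, $\mathsf R$ has a saddle point $(\omega^*,\lambda^*)$ on $\mathcal A_\delta\times\mathcal B_\delta$. Put $u_t=\kappa_t\lambda^*(t)+\nu_t>0$ and $u'_t=u_t+\eta_t\omega^*(t)$. The saddle value is $C_\delta=\mathbb E[g(u'_T)-g(u_T)]$, and optimality of $\omega^*$ gives
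$$\mathbb E\big[g'(u'_T)\,\eta_T\,(\omega(T)-\omega^*(T))\big]\le0\qquad\text{for all }\omega\in\mathcal A_\delta.\tag{18}$$

The jamming state $\bigotimes_i\tau_{\lambda^*(\theta_i)}$ has more than $n\Lambda$ photons with probability $o(1)$. By (4), the code has error $o(1)$ over the resulting channel $\Phi=\bigotimes_i\Phi_{\eta_{\theta_i},u_{\theta_i}}$.

Let $H=-\log\bigotimes_i\tau_{u'_{\theta_i}}$ and $P'=\{H\le n(\mathbb Eg(u'_T)+\delta)\}$. Since $\operatorname{tr}e^{-H}=1$,
$$\operatorname{tr}P'\le e^{n(\mathbb Eg(u'_T)+\delta)}.\tag{19}$$
For an input $|r^n\rangle$ satisfying (16), the output variance of $H$ is $O(n)$, by Lemma 1. By (1), and by (18) with $\omega=\omega_r$, its mean is
$$\sum_i\big[g(u'_{\theta_i})+g'(u'_{\theta_i})\eta_{\theta_i}(r_i-\omega^*(\theta_i))\big]\le n\,\mathbb Eg(u'_T)+o(n).$$
Put $\tilde\rho_m=P\rho_mP$. Lemma 1 and Chebyshev's inequality now give, uniformly in $m$,
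$$\operatorname{tr}[(I-P')\Phi(\tilde\rho_m)]=o(1).\tag{20}$$

*Step 3: That part is decoded with constant probability.* Let $A_m=\Phi^\dagger(Q_m)$, and define
$$S_n=\frac1M\sum_m\operatorname{tr}[Q_m\Phi(\tilde\rho_m)].$$
Write $P=PA_m+P(I-A_m)$. By the Cauchy–Schwarz inequality,
$$\operatorname{tr}[P\rho_m]\le\sqrt{\operatorname{tr}[\tilde\rho_mA_m]}+\sqrt{\operatorname{tr}[\rho_m(I-A_m)]}.$$
Averaging over $m$, and using Jensen's inequality and (17), we get $\sqrt{S_n}\ge\frac1{16}-o(1)$.

*Step 4: The rate bound.* Choose $q>1$ so close to one that the Rényi entropy of order $q$ of each $\tau_{u_t}$ is at least $g(u_t)-\delta$. By part 2 of Lemma 1,
$$\|\Phi(\tilde\rho_m)\|_q\le\exp\big(-(1-\tfrac1q)\,n\,(\mathbb Eg(u_T)-\delta-o(1))\big).$$
By (20), replacing $Q_m$ with $X_m=P'Q_mP'$ changes $S_n$ by $o(1)$. We have $0\le X_m\le I$ and $\sum_m\operatorname{tr}X_m\le\operatorname{tr}P'$. Hölder's and Jensen's inequalities, together with (19), give
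$$S_n\le\Big(\frac{\operatorname{tr}P'}M\Big)^{1-1/q}\max_m\|\Phi(\tilde\rho_m)\|_q+o(1)\le e^{-(1-1/q)\,n\,(R-C_\delta-2\delta-o(1))}+o(1).$$
In view of Step 3, $R\le C_\delta+2\delta$.

Let $\delta\to0$ along a sequence on which $\omega^*$ converges. Its limit $\omega_0$ is feasible in (5). Every $\lambda$ with $\mathbb E\lambda(T)\le\Lambda$ is a limit of points $\lambda_\delta\in\mathcal B_\delta$, and
$$C_\delta\le\mathsf R(\omega^*,\lambda_\delta)\to\mathsf R(\omega_0,\lambda).$$
Hence $R\le\min_\lambda\mathsf R(\omega_0,\lambda)$, which is at most the right side of (5). ∎

## Appendix D: Proof of Theorem 3

For achievability, apply Lemma 2 with $\mathcal D=[1:n]$ and a nearly optimal $\omega$ with $\mathbb E\omega(T)<\Omega$. The random codebook serves as the shared randomness. The average codeword is $\bigotimes_i\tau_{\omega(\theta_i)}$, which meets the input constraint by Chebyshev's inequality.

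For the converse, repeat Steps 2–4 of Appendix C with $P=\Pi_{n\Omega}$ and $\mathcal A_\delta=\{\omega:\mathbb E\omega(T)\le\Omega\}$. The input constraint supplies (17). In Step 3, average over the shared randomness as well as over $m$. The upper bound in Step 4 holds for each realization of the code. ∎

## Appendix E: Proof of Theorem 7

### A. Achievability Proof

Let $\Lambda<G\Omega+\frac12(G-1)$ and $0<R<\mathbb C^\star$. A maximizer in Theorem 3 has full power. Scaling it by a factor slightly below one gives (15), with $\Delta_t=\frac12(G-1)$ in the definition of the cost. The construction in Appendix C then applies with the squeezed pilots of Lemma 5. Every codeword is a product of coherent states and squeezed vacuum states. ∎

### B. Converse Proof

Consider codes of positive rate, with $\varepsilon_n\to0$, whose codewords are mixtures of Gaussian states. Define $\sigma_m$ by $\chi_{\sigma_m}(\xi)=\chi_{\rho_m}(\sqrt G\,\xi)$. On each Gaussian component, this multiplies the mean by $\sqrt G$ and the covariance matrix by $G>1$. The uncertainty relation is preserved, so $\sigma_m$ is a state. By (3), Lemma 9 applies. It remains to bound the photon count of $\bar\sigma$.

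The Wigner function of $\bar\rho$ is a probability density. Let $X^n$ have this density, and let $Z^n$ be i.i.d. $\mathcal{CN}(0,\frac12)$, independent of $X^n$. By (2), the heterodyne outcomes of $\bar\rho$ and $\bar\sigma$ are distributed as $X^n+Z^n$ and $\sqrt GX^n+Z^n$, respectively.

Write $V_n\lesssim b$ if $\Pr(V_n>n(b+\epsilon))\to0$ for every $\epsilon>0$. We use two facts, for $b\ge0$.

1. For any state, the squared norm $\|Y^n\|^2$ of the heterodyne outcome is a mixture of Gamma$(n+r,1)$ laws, where $r$ is distributed as the total photon count. Thus the count is $\lesssim b$ if and only if $\|Y^n\|^2\lesssim b+1$.
2. For any random vector $U^n$ independent of $Z^n$, we have $\|U^n\|^2\lesssim b$ if and only if $\|U^n+Z^n\|^2\lesssim b+\frac12$.

Both equivalences follow from Chebyshev's inequality, since in each case the conditional variance is at most the conditional mean.

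The count of $\bar\rho$ is $\lesssim\Omega$. Hence $\|X^n\|^2\lesssim\Omega+\frac12$, and the count of $\bar\sigma$ is $\lesssim G(\Omega+\frac12)-\frac12$. If $\Lambda>G\Omega+\frac12(G-1)$, then $\operatorname{tr}[\bar\sigma(I-\Pi_{n\Lambda})]\to0$, contradicting Lemma 9. ∎

## Appendix F: Proof of Theorem 8

### A. Transformation to Fixed Parameters

As in [8], diagonalize the $n\times n$ covariance matrix of the noise. Apply the corresponding passive linear-optical transformation to both inputs and to the output. By (3), this commutes with the identical channels acting on the modes. It also preserves total photon number and Gaussianity. The channel is therefore equivalent to one with parameters $(\eta,\kappa,\nu_i)$, where the $\nu_i-\nu$ are the eigenvalues of the covariance matrix. By Szegő's theorem [22], the $\nu_i$ lie in $[\operatorname{ess\,inf}\Psi,\operatorname{ess\,sup}\Psi]$, and their empirical law converges weakly to the law of $\Psi(\phi)$ for uniform $\phi$.

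Partition this interval into cells of length at most $\epsilon$, with no atom of the limiting law at an interior endpoint. The first and last cells have positive mass. Round each $\nu_i$ up to the right end of its cell, or to $\operatorname{ess\,sup}\Psi$ if the cell has zero mass. Round down in the same way.

Both roundings give channels of the type in Section II, so Theorems 3, 4 and 7 apply to them. Since the receiver can add noise, each capacity of the original channel lies between the corresponding capacities of the two rounded channels. The thresholds do not depend on the noise levels. It thus remains to evaluate $\mathbb C^\star$.

### B. Water Filling

For a rounded channel, let $\beta$ and $\alpha$ solve $\mathbb E[\beta-\nu_T]_+=\kappa\Lambda$ and $\mathbb E[\alpha-\nu_T]_+=\kappa\Lambda+\eta\Omega$. Following [7], set
$$\kappa\lambda^*(t)=[\beta-\nu_t]_+,\qquad\eta\omega^*(t)=[\alpha-\max(\beta,\nu_t)]_+ .$$
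Both allocations use the full budget. At this point,
$$\frac{\partial\mathsf R}{\partial\omega(t)}=\eta P_T(t)\,g'(\max(\alpha,\nu_t)),$$
$$-\frac{\partial\mathsf R}{\partial\lambda(t)}=\kappa P_T(t)\big[g'(\max(\beta,\nu_t))-g'(\max(\alpha,\nu_t))\big].$$
Both expressions are nonnegative. After division by $P_T(t)$, the first is maximal wherever $\omega^*(t)>0$, and the second is maximal wherever $\lambda^*(t)>0$. Since $\mathsf R$ is concave-convex, $(\omega^*,\lambda^*)$ is a saddle point. Its value is
$$\mathbb E\big[g(\max(\alpha,\nu_T))-g(\max(\beta,\nu_T))\big].$$
Rounding changes $\Psi$ by at most $\epsilon$ almost everywhere, and hence changes each water level by at most $\epsilon$. The theorem follows as $\epsilon\to0$, by continuity of $g$. ∎
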